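\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\eps}{\epsilon}
\newcommand{\Ot}{\widetilde O}
\newcommand{\cA}{{\cal A}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cO}{{\cal O}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf The thermal bubble nucleation rate in an expanding universe
beyond the quasi-static approximation}

\vspace{0.4in}
{\bf Abstract}
\end{center}

I extend Langer's formula for the thermal nucleation rate to an expanding, cooling background. For a general stochastic field dynamics with an infrared and an ultraviolet cutoff, the quasi-static rate is multiplied by $\nu!\,Q^{-\nu}e^{W}$. Here $\nu$ is the inverse duration of the transition divided by the growth rate of the critical bubble, and $Q$ and $W$ are determined by the growth and collapse of that bubble in flat space-time. The result is proved with an error bound that is uniform in the Hubble rate $H$ and the barrier height, without a thin-wall approximation. For a decreasing barrier the expansion lowers the rate, and the leading correction to the exponent is of order $H\ln H$.

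\section{Introduction}

A thermal first-order phase transition begins when fluctuations carry the system over a free energy barrier. In a static environment Langer's theory \cite{langer} gives the rate of such events as
\begin{equation}
\Gamma_0=\frac{\kappa}{2\pi}\,\Omega\,e^{-B},
\label{basic}
\end{equation}
where $B$ is the free energy of the critical bubble in units of the temperature, $\kappa$ is the growth rate of its unstable mode, and $\Omega$ contains the fluctuation determinants and the volume. This formula has been applied to relativistic fluids \cite{ck}, embedded in effective field theory \cite{gh}, extended to higher orders \cite{ekstedt}, and recently generalized to a non-perturbative steady-state rate \cite{ghss}. In cosmology it is evaluated at the instantaneous temperature. Near a reference time $t=0$ this gives the quasi-static rate $\Gamma_0e^{\beta t}$, with $\beta=-dB/dt$.

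Metaxas \cite{metaxas} asked how the expansion corrects this prescription. For a thin-walled bubble in a viscous fluid he estimated a positive shift of $\kappa$, linear in the Hubble rate $H$, and he left open the extension of Langer's theory itself.

Here I give that extension for classical thermal nucleation on a prescribed, spatially flat Robertson--Walker background. The rate at which bubbles reach a given supercritical size will be shown to be
\begin{equation}
\Gamma(t)=\Gamma_0\,e^{\beta t}\;\nu!\;Q^{-\nu}\,e^{W},
\qquad \nu=\frac{\beta}{\kappa},
\label{rate}
\end{equation}
where $\nu!=\int_0^\infty z^\nu e^{-z}dz$. The number $Q$, of order $B$, is the overlap of the growing and collapsing modes of the critical bubble. The number $W$, of order $BH/\kappa$, measures the work done by the expansion while the bubble forms. With $\eps\sim1/B$ the loop-counting parameter, and in units where $\kappa$ is of order one, the error in $\ln\Gamma$ is at most of order $(\eps+H)^{3/2}/\eps$, up to logarithms.

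No relation between the two small parameters $\eps$ and $H$ is needed when $\beta>0$. The formula is asymptotically exact, prefactor included, up to $\nu\sim B^{1/3}$ (again up to logarithms), so it sums all orders in $\beta/\kappa$. For larger $H$ it still gives the terms of order $H\ln H$ and $H$ in the exponent. For a scalar field I also prove that it gives the correct coefficient of $H$ as $H\to0$.

Sec.~2 reviews earlier results and states the model and the assumptions. Sec.~3 contains the derivation of (\ref{rate}), its limits, and explicit results for a scalar field and for thin walls. Sec.~4 discusses the use and the limitations of the result.

\section{Expansion effects on thermal decay}

A shift of $\kappa$ cannot by itself be the correction that one is looking for. Multiplying a perturbation by a power $a^k$ of the scale factor changes its growth rate by $kH$, so the shift depends on the choice of variables. The estimate of \cite{metaxas} also contains an undetermined matching constant. I will therefore calculate the probability of an event, the arrival of a bubble at a given size during a given time interval.

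Euclidean methods give a correction to the tunneling exponent of relative order $H^2R_*^2$, where $R_*$ is the bubble radius \cite{cdl}. For a slowly varying background the first-order term of the real Euclidean exponent vanishes \cite{yamada}. Langevin equations for the order parameter in an expanding universe have been derived, most recently in \cite{yuwen}, but I know of no calculation of the corresponding rate beyond the quasi-static approximation.

The closest results come from statistical physics. For a single variable, the cluster size, Shneidman \cite{shneidman} obtained by matched asymptotics the time lag of nucleation and the flux during a rapid quench. The factor $\nu!$ is known in that setting, and it is related to the Gumbel law for one-dimensional transition times \cite{cglm}. The response of an activation exponent to a weak drive is an integral along the optimal path, the logarithmic susceptibility \cite{sdrv}, and $W$ is an integral of this type. Prefactors for periodic driving were found by formal asymptotics, for a weak drive in one dimension \cite{sdg} and for a fixed drive and vanishing noise in many dimensions \cite{lrh}. A rigorous sharp result for a slowly driven one-dimensional well \cite{berglund} requires an exponentially small driving frequency, for which no non-adiabatic correction survives. What is added here is one formula, with a proof, for Langer's general dynamics with inertia and zero modes, valid across the adiabatic and non-adiabatic regimes of a slow drive.

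Following Langer, let $x\in\mathbb R^n$ collect the coarse-grained variables, with probability density obeying
\begin{equation}
\partial_tp=\partial_i\left[M_{ij}\left(p\,\partial_jF+\eps\,\partial_jp\right)\right].
\label{fp}
\end{equation}
The free energy divided by the temperature is $\Phi=F/\eps$. The symmetric part of the mobility $M$ is $gg^T$ and may be degenerate. The functions $F$, $M$ and $g$ are smooth in $x$ and in the slow time $\tau=Ht$, and have no other dependence on $\eps$ or $H$. The corresponding It\^o equation is
\begin{equation}
dX_i=(-M_{ij}\partial_jF+\eps\,\partial_jM_{ij})\,dt+\sqrt{2\eps}\,g_{ij}\,dw_j .
\label{sde}
\end{equation}

The main example is a scalar field with damping $\gamma>0$ in a plasma of temperature $T(\tau)$, with scale factor $a(\tau)$ and $a(0)=a'(0)=1$:
\begin{equation}
\ddot\phi+(3\dot a/a+\gamma)\dot\phi-a^{-2}\nabla^2\phi+\partial_\phi V(\phi,T)
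=\sqrt{2\gamma T/a^3}\times\text{white noise}.
\label{kg}
\end{equation}
In terms of $\phi$ and $\pi=a^3\dot\phi$ this has Langer's form, with
\begin{equation}
\Phi=\frac1T\int d^3x\left[\frac{\pi^2}{2a^3}+\frac a2(\nabla\phi)^2+a^3V\right],
\qquad
M=T\begin{pmatrix}0&-1\\1&\gamma a^3\end{pmatrix}.
\label{field}
\end{equation}
The Hubble drag, the redshift and the cooling are all contained in the time dependence of (\ref{field}). One keeps the Fourier modes below a cutoff in a periodic comoving box. If $V=\eps^{-1}\widetilde V(\sqrt\eps\,\phi,T)$, the modes of $\sqrt\eps\,(\phi,\pi)$ obey (\ref{sde}).

To allow for zero modes, let the model be symmetric under a compact group of orthogonal maps, for example the translations of the box. The assumptions are as follows. The first four concern the flat-space problem at $\tau=0$ and express the usual picture of a critical bubble.

\begin{itemize}
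\item[(i)] The false vacuum $x_f$ is a symmetric local minimum with positive definite Hessian $S_f$. The eigenvalues of $-M(x_f)S_f$ have negative real parts. I normalize $F$ to vanish at this minimum for all small $\tau$.

\item[(ii)] The critical bubble $x_*$ is a critical point with $F(x_*)=\eps B$, whose orbit $\cO$ has dimension $n_0$. Its Hessian $S$ has one negative eigenvalue, and its kernel is the tangent space of $\cO$. The matrix $J_+=-M(x_*)S$ has a simple eigenvalue $\kappa>0$ and no other eigenvalue with positive real part. The matrix $J_-=-M(x_*)^TS$ then has the same spectrum. The unstable eigenvectors of $J_\pm$ are called $e_\pm$.

\item[(iii)] The bubble is the lowest pass out of the false vacuum. That is, $x_f$ lies in a bounded open set $\cA$ whose smooth boundary contains $\cO$, and $F\ge F(x_*)+c\,\dist(x,\cO)^2$ on $\partial\cA$ for some $c>0$. The vectors $e_\pm$ are oriented out of $\cA$.

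\item[(iv)] Let $b_+=-M\nabla F$ and $b_-=-M^T\nabla F$, and parametrize their unstable curves by
\begin{equation}
\kappa u\,x_\pm'(u)=b_\pm(x_\pm(u)),\qquad x_\pm(u)=x_*+u\,e_\pm+O(u^2).
\label{curves}
\end{equation}
Subcritical bubbles collapse: $x_\pm(u)\to x_f$ as $u\to-\infty$. Supercritical bubbles grow: for $u>0$ both curves leave a bounded symmetric open set $\cD\supset\overline\cA$, and at first contact they cross a smooth part of its boundary transversally. I normalize $e_+$ so that $x_+$ leaves $\cD$ at $u=1$.

\item[(v)] Put $f(x)=\partial_\tau F(x,0)$, so that $f(x_f)=0$ and $\beta=-Hf(x_*)/\eps$. Either the barrier decreases, $f(x_*)<0$, or else $f(x_*)=0$ and $H/\eps$ is bounded.
\end{itemize}

One may think of $\cD$ as the configurations with less than a prescribed volume of the new phase. A bubble is counted at the first time $t_\cD$ at which $X$ leaves $\cD$. The quantities in (\ref{basic}) and (\ref{rate}) are
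\begin{gather}
\Omega=\frac{{\rm Vol}(\cO)}{(2\pi\eps)^{n_0/2}}
\left(\frac{\det S_f}{|\det'S|}\right)^{1/2},
\qquad
Q=-\frac{e_+\cdot Se_-}{\eps},
\label{Q}\\
W=\frac{H}{\eps\kappa}\int_0^\infty\frac{du}{u}
\left[f(x_-(-u))-f(x_*)\,\theta(1-u)\right],
\label{W}
\end{gather}
where the prime omits the zero modes. Rescaling $e_-\to c\,e_-$ sends $Q\to cQ$ and $W\to W+\nu\ln c$, which leaves (\ref{rate}) unchanged. All rates refer to the whole box.

I will write
\begin{equation}
h=\eps+H,\qquad N=h/\eps\ge1,\qquad L=\ln(1/h),
\end{equation}
and take $H\ge0$ and $h$ small. The system starts at a time $t_0$ in false vacuum equilibrium, with density $Z^{-1}e^{-F(x,Ht_0)/\eps}$ restricted to a small fixed ball $U$ around $x_f$, where $\overline U\subset\cA$. To let transients die out I take $k_0L\le-t_0\le k_1L$, with $k_0$ a sufficiently large constant and $k_1>k_0$ any other constant. The object to be calculated is
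\begin{equation}
P={\rm Prob}(t_\cD\in I)
\end{equation}
for a fixed interval $I=[t_1,t_2]$ of positive length.

\section{Langer's theory of metastability in an expanding universe}

The method is to cut each history at a time when it is close to the critical bubble. Read forward from that time, it is a typical growing bubble. Read backward, it is a typical collapsing bubble carrying a known weight. The same two directions appear in the static rate formula of \cite{ghss}.

The notation is the following. The letters $C,c,p$ denote positive constants that may depend on the model, $I$ and $k_1$, but not on $\eps$ or $H$. I write $\Ot(z)$ for a quantity bounded by $CL^pz$, and
\begin{equation}
\Delta=N\sqrt h\,L^p=h^{3/2}L^p/\eps
\end{equation}
with $p$ sufficiently large. A probability is \emph{negligible} if it is $O(e^{-B-NL^2})$. Powers of $1/\eps$ are bounded by $e^{CNL}$, since $\ln(1/\eps)=L+\ln N$. The coefficients outside a neighborhood of $\overline\cD$ do not affect $P$, so they will be taken bounded, with bounded derivatives.

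\paragraph{Time reversal.}
Substituting $p=e^{-F/\eps}\psi$ in (\ref{fp}) gives
\begin{equation}
\partial_t\psi=\eps\,e^{F/\eps}\partial_i\left(e^{-F/\eps}M_{ij}\partial_j\psi\right)
+\frac H\eps(\partial_\tau F)\,\psi .
\end{equation}
The first term on the right is the generator of (\ref{sde}) with $M$ replaced by $M^T$. Given $(s,x)$, let $Y$ be the path with $Y_s=x$ that runs forward according to (\ref{sde}) and, independently, backward with $M^T$. Apply the Feynman--Kac formula between successive times, with functions of $X$ inserted at those times. This gives, first for products of such functions and hence for every bounded functional $\Psi$,
\begin{equation}
\langle\Psi(X)\rangle=\frac1Z\int dx\,e^{-F(x,Hs)/\eps}
\left\langle\Psi(Y)\,1_U(Y_{t_0})
\exp\left[\frac H\eps\int_{t_0}^s\partial_\tau F(Y_t,Ht)\,dt\right]\right\rangle_{s,x}.
\label{rev}
\end{equation}
This is a form of the non-equilibrium work relation \cite{work}. The exponential inside the average is at most $e^{CNL}$. Laplace's method gives $Z=(2\pi\eps)^{n/2}(\det S_f)^{-1/2}(1+O(hL))$. In particular, for $t_0\le s\le t_2$,
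\begin{equation}
p(x,s)\le e^{-F(x,0)/\eps+CNL}.
\label{apriori}
\end{equation}

\paragraph{The two unstable amplitudes.}
Let $g_*=g(x_*,0)$. The eigenvalue equations give
\begin{equation}
-\kappa\,e_\pm\cdot Se_\pm=|g_*^TSe_\pm|^2\ge0,
\qquad J_\pm^TSe_\mp=\kappa\,Se_\mp .
\label{eig}
\end{equation}
By (iii), $S$ is positive on the tangent plane of $\partial\cA$ apart from its kernel. Hence $e_\pm$ are not tangent, and their orientation is well defined. Some combination $e_+-c\,e_-$ with $c>0$ is tangent, and evaluating $S$ on it gives $e_+\cdot Se_-\le0$. Equality is impossible, because the left and right eigenvectors of a simple eigenvalue are not orthogonal. Thus $Q>0$. During the derivation I normalize $e_-$ so that $Q=1/\eps$. Then $\ell_\pm=-Se_\mp$ are the left eigenvectors, with $\ell_\pm\cdot e_\pm=1$.

For a starting point $x_*+y$, the amplitudes of the unstable modes of the linearized forward and backward motions are
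\begin{equation}
\xi_\pm=\ell_\pm\cdot y+\sqrt{2\eps}\int_0^\infty e^{-\kappa t}\,\ell_\pm\cdot g_*\,dw^\pm_t ,
\label{xi}
\end{equation}
where $w^\pm$ are the two independent noises. By (\ref{eig}) the last term equals $\alpha_\pm y_\pm$, where $\alpha_\pm^2=-e_\mp\cdot Se_\mp$ and $y_\pm$ are independent centered Gaussians of variance $\eps$.

Give $y$ the infinite measure $e^{-y\cdot Sy/2\eps}dy$ on the space normal to $\cO$, where $S$ is invertible. The vector $\hat y=(y,y_+,y_-)$ then has the quadratic form $\hat S=S\oplus1\oplus1$, and $\xi=A\hat y$ with
\begin{equation}
\Sigma\equiv A\hat S^{-1}A^T=
\begin{pmatrix}e_-\cdot Se_-+\alpha_+^2&e_+\cdot Se_-\\
e_+\cdot Se_-&e_+\cdot Se_++\alpha_-^2\end{pmatrix}
=\begin{pmatrix}0&-1\\-1&0\end{pmatrix}.
\end{equation}
Write $\hat y=\hat S^{-1}A^T\Sigma^{-1}\xi+k$ with $k\in\ker A$. Then $\hat y\cdot\hat S\hat y=\xi\cdot\Sigma^{-1}\xi+k\cdot\hat Sk$. Both $\hat S$ and $\Sigma$ have exactly one negative eigenvalue, so $\hat S$ is positive definite on $\ker A$. The integral over $k$ therefore converges and leaves the measure
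\begin{equation}
\frac{(2\pi\eps)^{(n-n_0)/2}}{|\det'S|^{1/2}}\;
e^{\xi_+\xi_-/\eps}\,\frac{d\xi_+d\xi_-}{2\pi\eps}.
\label{law}
\end{equation}
At fixed $\xi$, the vector $y$ is Gaussian with mean $O(|\xi|)$ and covariance $O(\eps)$.

\paragraph{Motion away from the critical bubble.}
Next I need a quantitative version of the familiar description of the exit from a saddle point \cite{saddle}. Consider either half of $Y$, drop the label $\pm$, and let $t$ denote the elapsed time. Let $t_{\max}$ be a fixed multiple of $L$ larger than both $t_2-t_0+1$ and $L/\kappa$. Let $u_1$ be a parameter value slightly beyond the exit of $x(u)$ from $\cD$.

The claim is as follows. Fix $m\ge2$ and let $|y|\le\sqrt h\,L^m$. Outside an exceptional event of probability at most $Ce^{-NL^{2m+2}}$, there is a number $\hat\xi$ such that
\begin{equation}
\hat\xi=\Ot(\sqrt h),\qquad \hat\xi-\xi=\Ot(h),\qquad
Y_t=x(\hat\xi e^{\kappa t})+\Ot(\sqrt h)
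\label{shadow}
\end{equation}
for all $t\le t_{\max}$ with $\hat\xi e^{\kappa t}\le u_1$. The constants may depend on $m$.

The proof uses the exponential inequality for a continuous martingale $G$ starting at zero, with quadratic variation $[G]$:
\begin{equation}
{\rm Prob}\left(\sup|G|\ge z,\ [G]\le q\right)\le2e^{-z^2/2q}.
\label{mart}
\end{equation}
Apply it to the components of $G_t=\sqrt{2\eps}\int_0^tg\,dw$, stopped at $t_{\max}$. It gives $\sup|G|\le\sqrt h\,L^{m+2}$ outside an event of the allowed probability. With $\Pi=e\,\ell^T$, assumption (ii) implies $\|e^{Jt}\|\le Ce^{\kappa t}$ and $\|e^{Jt}(1-\Pi)\|\le C(1+t)^n$. Define
\begin{equation}
z_t=(1-\Pi)\left[e^{Jt}y+\int_0^te^{J(t-t')}dG_{t'}\right]
-\int_t^\infty e^{\kappa(t-t')}\,\Pi\,dG_{t'} .
\end{equation}
Then $dz=Jz\,dt+dG$, and integration by parts shows that $z_t=\Ot(\sqrt h)$. The noise cancels in $v=Y-x_*-z$. The drift in (\ref{sde}) differs from $b$ by $O(hL)$, so
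\begin{equation}
\dot v=b(x_*+v)+O(\rho|v|+\rho^2),\qquad
v_0=\xi'e,\qquad
\xi'=\ell\cdot y+\int_0^\infty e^{-\kappa t}\ell\cdot dG_t .
\label{ode}
\end{equation}
Here $\rho=\sqrt h\,L^p$ is chosen to exceed $\sup|z|$, $|v_0|$ and $\sqrt{hL}$.

Let $t_e$ be the first time at which $|v|=2\rho$, or $t_{\max}$ if there is none. Until then $\dot v=Jv+O(\rho^2)$, which gives $(1-\Pi)v_t=\Ot(h)$ and $e^{-\kappa t}\ell\cdot v_t=\xi'+O(\rho^2)$. Set $\hat\xi=e^{-\kappa t_e}\ell\cdot v_{t_e}$ and $u_t=\hat\xi e^{\kappa t}$. For $t\le t_e$ both $v_t$ and $u_t$ are $O(\rho)$, so the last estimate in (\ref{shadow}) holds there.

If $t_e<t_{\max}$, then $|u_{t_e}|\ge c\rho$, and the deviation $d_t=x_*+v_t-x(u_t)$ is $\Ot(h)$ at $t_e$. Fix a large constant $u_2$. As long as $-u_2\le u\le u_1$ and $|d|\le|u|$, equations (\ref{curves}) and (\ref{ode}) give $\dot d=Jd+O(|u||d|+\rho|u|)$. The ratio $\mu=|d|/|u|$ therefore obeys
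\begin{equation}
\mu_t\le C\mu_{t_e}+C\int_{t_e}^t(|u|\mu+\rho)\,dt' .
\end{equation}
Since $\int|u|\,dt$ is bounded, Gronwall's inequality gives $\mu=\Ot(\sqrt h)$. In particular the condition $|d|\le|u|$ is never violated. If $u_2$ is large enough, the part of the curve with $u\le-u_2$ lies in a neighborhood of $x_f$ where, by (i), the flow contracts a suitable norm. The forcing in (\ref{ode}) is $O(\rho)$ there, so $d$ remains $\Ot(\sqrt h)$.

It remains to compare $\xi'$ with $\xi$. The estimates just obtained and the boundedness of $g$ give $g-g_*=\Ot(\sqrt h\,e^{\kappa t})$ along the path. Hence $\xi'-\xi$ is the final value of a martingale whose quadratic variation is $\Ot(\eps h)$ on the event considered. By (\ref{mart}) it is $\Ot(h)$ outside another event of the allowed probability. This proves (\ref{shadow}).

By transversality, a forward path started at time $s$ and satisfying (\ref{shadow}) leaves $\cD$ when
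\begin{equation}
\hat\xi_+e^{\kappa(t_\cD-s)}=1+\Ot(\sqrt h).
\label{exit}
\end{equation}

\paragraph{Choice of the cut.}
Define $s_0$ by $e^{\kappa s_0}=\sqrt h$. I claim that, up to a negligible probability, all histories with $t_\cD\in I$ satisfy
\begin{equation}
\dist(X_{s_0},\cO)\le\sqrt h\,L^m
\label{window}
\end{equation}
for a sufficiently large fixed $m\ge3$.

Divide $[t_0,t_2]$ into steps of length $\eps^4$. By (\ref{mart}), the probability of moving more than $\eps$ during some step is at most $CL\eps^{-4}e^{-c/\eps^3}$, which is negligible. A history that leaves $\cD$ must first cross $\partial\cA$, so at some grid time $s<t_\cD$ it lies within $\eps$ of $\partial\cA$. By (iii) and (\ref{apriori}), the probability of lying in this layer farther than $\sqrt h\,L^2$ from $\cO$ is at most $e^{-B+CNL-cNL^4}$. For the rest of the layer, use (\ref{rev}) at time $s$ and apply (\ref{shadow}) with $m=2$ around the nearest point of $\cO$. The exceptional events contribute at most $e^{-B+CNL-NL^6}$. Both bounds remain negligible when summed over the grid.

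For the remaining paths, (\ref{exit}) shows that $\hat\xi_+e^{\kappa(s_0-s)}$ lies between two positive multiples of $\sqrt h$. If $s\le s_0$, the forward estimate (\ref{shadow}) gives (\ref{window}). If $s>s_0$, then $e^{\kappa(s-s_0)}\le C\hat\xi_+/\sqrt h=\Ot(1)$, and the backward estimate gives (\ref{window}).

\paragraph{Evaluation of the rate.}
Now apply (\ref{rev}) at $s=s_0$ in the region (\ref{window}). By symmetry, the integral over $x$ is ${\rm Vol}(\cO)$ times an integral over the normal vector $y$, with Jacobian $1+\Ot(\sqrt h)$. Taylor's formula gives
\begin{equation}
F(x_*+y,Hs_0)/\eps=B-\beta s_0+y\cdot Sy/2\eps+O(\Delta).
\label{taylor}
\end{equation}
The exceptional events contribute at most $e^{-B+CNL^{2m}-NL^{2m+2}}$ and are negligible.

Let $\delta=hL^p$ bound the errors of order $\Ot(h)$. By (\ref{exit}), the condition $t_\cD\in I$ on the forward path becomes
\begin{equation}
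\sqrt h\,e^{-\kappa t_2}\le\xi_+\le\sqrt h\,e^{-\kappa t_1},
\label{range}
\end{equation}
up to a displacement of the endpoints by $\delta$.

The backward path must stay in $\cD$ and end in $U$. Let $K$ be the exponential weight in (\ref{rev}) multiplied by the indicator of this event. The free energy does not increase along the flows $b_\pm$, so by (iii) the two halves of $x_-$ stay on opposite sides of $\partial\cA$. Hence $K=0$ if $\hat\xi_-\ge0$. If $\hat\xi_-<0$, the path stays in $\cD$, and (\ref{shadow}) and (\ref{W}) give for the exponent
\begin{equation}
W+\nu\ln|\hat\xi_-|-\frac{H}{\eps\kappa}\int_{u_0}^\infty\frac{du}uf(x_-(-u))+O(\Delta),
\qquad u_0=|\hat\xi_-|\,e^{\kappa(s_0-t_0)}.
\label{work}
\end{equation}
The convergence of $x_-(-u)$ to $x_f$ is as a power of $u$. There are two cases.

If $|\hat\xi_-|\ge h^2$ and $k_0$ is large enough, the path ends in $U$ and the integral term in (\ref{work}) is $O(\Delta)$. If $|\hat\xi_-|<h^2$, the path can end in $U$ only if $u_0\ge c$, and that term is then $O(H/\eps)$. Either alternative in (v) implies $e^{CH/\eps}h^{2\nu}\le C'h^\nu$. Altogether,
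\begin{equation}
e^{-C\Delta}(-2\delta-\xi_-)_+^\nu\;\le\;e^{-W}K\;\le\;
e^{C\Delta}\left[(\delta-\xi_-)_+^\nu+Ch^\nu\,\theta(2\delta-|\xi_-|)\right],
\label{sandwich}
\end{equation}
where $(z)_+^\nu=z^\nu\theta(z)$.

These bounds depend only on $\xi_\pm$, so (\ref{law}) applies once the restriction on $y$ is removed. For the upper bound it can simply be dropped. For the lower bound, first keep only $|\xi_-|\le\sqrt h\,L^2$. In that range the lower bound is at most one, so restoring the exceptional events is negligible. Moreover, $y$ then satisfies (\ref{window}) with conditional probability $1-O(h)$. The omitted range of $\xi_-$ is a fraction at most $2^{1+\nu}e^{-cNL^2}=O(h)$ of the following integral, since $\nu\le CN$.

For $j=1$ or $j=-2$,
\begin{equation}
\int d\xi_-\,(j\delta-\xi_-)_+^\nu\,e^{\xi_+\xi_-/\eps}
=e^{j\delta\xi_+/\eps}\;\nu!\left(\frac{\eps}{\xi_+}\right)^{1+\nu},
\label{gamma}
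\end{equation}
and $\delta\xi_+/\eps=O(\Delta)$. Relative to this, the last term in (\ref{sandwich}) contributes at most $C\Delta e^{C\Delta}(h\xi_+/\eps)^\nu/\nu!$. Because $z^\nu/\nu!\le e^z$, it can be absorbed in a factor $e^{O(\Delta)}$. Displacing the endpoints of (\ref{range}) changes the logarithm of the $\xi_+$ integral by $O((1+\nu)\delta/\sqrt h)=O(\Delta)$. Collecting the factors, one finds, up to a negligible term,
\begin{equation}
P=e^{O(\Delta)}\,\frac{\Omega}{2\pi}\,e^{-B+\beta s_0+W}\,\nu!\,\eps^\nu
\int\frac{d\xi_+}{\xi_+^{1+\nu}},
\end{equation}
with the integral taken over (\ref{range}). This expression is at least $e^{-B-CNL}$, since $\ln(\nu!\,\eps^\nu)=\nu\ln[\eps(1+\nu)]+O(\nu)$ and $\eps(1+\nu)$ is comparable to $h$. The negligible terms can therefore be absorbed as well.

Substituting $\xi_+=e^{\kappa(s_0-t)}$ and restoring $Q=1/\eps$ gives the final result. \emph{Under assumptions {\rm(i)--(v)} there are constants $C$ and $p$ such that, for all sufficiently small $\eps>0$ and $H\ge0$,}
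\begin{equation}
\left|\,\ln\frac{{\rm Prob}(t_\cD\in I)}
{\Gamma_0\;\nu!\;Q^{-\nu}e^W\int_Ie^{\beta t}dt}\,\right|
\;\le\;C\,\frac{(\eps+H)^{3/2}}{\eps}\,|\ln(\eps+H)|^p .
\label{result}
\end{equation}

\paragraph{Size and sign of the correction.}
For a decreasing barrier,
\begin{equation}
\ln\left(\nu!\,Q^{-\nu}e^W\right)=-\nu\ln\frac1{\eps+H}+O(\nu),
\end{equation}
so the factor is a suppression. Taking $\eps\to0$ at fixed small $H$, with $I=[-1,0]$, Stirling's formula gives the corrected exponent
\begin{equation}
-\ln P=B+\nu\left(\ln\frac Q\nu+1\right)-W+O\!\left(BH^{3/2}|\ln H|^p\right).
\label{exponent}
\end{equation}
Here $\nu/B$, $\nu/Q$ and $W/B$ are proportional to $H$ and independent of $\eps$. The exponent thus has a relative correction of order $H\ln(1/H)$. At small $H$ this exceeds any correction analytic in $H$, including the curvature terms of order $H^2R_*^2$.

\paragraph{The scalar field.}
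For (\ref{field}), transposing $M$ only reverses the sign of $\pi$. Both curves are therefore obtained from the flat equation $\ddot\phi+\gamma\dot\phi-\nabla^2\phi+V'=0$. Let $\phi_*$ be the critical bubble, and let $\varphi$ be its normalized negative mode, with eigenvalue $-\omega^2$, so that $\kappa^2+\gamma\kappa=\omega^2$. Let $\phi_\pm\simeq\phi_*\pm c_\pm e^{\kappa t}\varphi$ as $t\to-\infty$ be the growing and collapsing solutions, with $\phi_+$ reaching the chosen size at $t=0$. Write $\dot T/T=-3c_s^2H$, and for simplicity let the false vacuum be at $\phi=0$, with $V(0,T)=0$. Then (\ref{Q}) and (\ref{W}) become
\begin{equation}
Q=\frac{(\omega^2+\kappa^2)\,c_+c_-}{T},\qquad
W=\int_{-\infty}^\infty dt\left[\dot\Phi[\phi_-(t)]+\beta\,\theta(-t)\right].
\end{equation}
Here $\beta=-\dot\Phi[\phi_*]$, and $\dot\Phi$ is the explicit time derivative of (\ref{field}),
\begin{equation}
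\dot\Phi=-\frac{3H}T\int d^3x\,(p_\phi-c_s^2\rho_\phi),
\end{equation}
with $p_\phi=\frac12\dot\phi^2-\frac16(\nabla\phi)^2-V$ and $\rho_\phi=\frac12\dot\phi^2+\frac12(\nabla\phi)^2+V-T\partial_TV$. The expansion couples to the bubble through the same combination of pressure and energy that determines the bulk viscosity.

One case can be solved for any wall thickness. Let $V=T^4{\cal V}(\phi/T)$ and $c_s^2=1/3$. Then $4V-T\partial_TV=\phi V'$, and the field equation gives
\[
\dot\Phi=-\frac HT\frac d{dt}\int d^3x\left(\phi\dot\phi+\frac\gamma2\phi^2\right).
\]
Hence $\beta=0$ and, for bounded $H/\eps$,
\begin{equation}
\frac{\Gamma}{\Gamma_0}=\exp\left(\frac{\gamma H}{2T}\int d^3x\,\phi_*^2\right).
\label{conformal}
\end{equation}
This can be checked independently. In conformal time and in terms of $a\phi$, the only change of the potential at first order in $H$ comes from the friction term, which shifts the mass squared by $-\gamma H$. The resulting change of $B$ reproduces (\ref{conformal}).

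\paragraph{The first correction in $H$.}
For $H$ below $\eps^{3/2}$ the correction is smaller than the bound (\ref{result}), which also covers the ordinary loop corrections to $\Gamma_0$. For the scalar field these can be divided out.

Rescale $\phi=q(\tau)\chi$, with $q^2\propto\gamma T/a^3$ and $q(0)=1$, and keep $U$ and $\cD$ fixed in the variables $(\chi,\dot\chi)$. This deforms them by $O(HL)$, which is below the errors in every step above. Keep $t_0$ fixed as $\lambda=H/\eps$ varies in $[0,1]$. The noise no longer depends on $\lambda$, and the drift depends on it only in the equation for $\dot\chi$, where the noise is non-degenerate. By Girsanov's theorem, the histories stopped at $\min(t_\cD,t_2)$ have a density $e^{{\cal G}(\lambda)}$ relative to $\lambda=0$. Therefore
\begin{equation}
\partial_\lambda^2\ln P=\langle{\cal G}''\rangle+\langle{\cal G}'^2\rangle-\langle{\cal G}'\rangle^2,
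\end{equation}
where the averages are taken at $\lambda$ and conditioned on $t_\cD\in I$.

The first two $\lambda$ derivatives of the drift are $O(\eps L)$ and $O(\eps^2L^2)$. Each of ${\cal G}'$ and ${\cal G}''$ is consequently a martingale with quadratic variation at most $C\eps L^3$, plus a term $\Ot(1)$ that includes the initial density. By (\ref{mart}), the conditional second moment of such a martingale is at most $C\eps L^3(1+\ln(1/P))=\Ot(1)$. So $\partial_\lambda^2\ln P=\Ot(1)$.

The logarithm in (\ref{result}) is thus $\Ot(\eps^{1/2})$ on $[0,1]$, with second derivative $\Ot(1)$. Taylor's formula with step $\eps^{1/4}$ shows that its first derivative is $\Ot(\eps^{1/4})$. For $I$ centered at $t=0$ it follows that, for all $0\le H\le\eps$,
\begin{equation}
\ln\frac{P(H)}{P(0)}=W-\nu\,(\ln Q+\gamma_E)+O(\nu^2)+\Ot\!\left(\eps^{1/4}\,\frac H\eps\right),
\label{linear}
\end{equation}
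where $\gamma_E$ is Euler's constant. This is the correction linear in $H$ to the full rate, at leading order in the semiclassical expansion. It contains no matching constant.

\paragraph{Thin walls.}
To compare with \cite{metaxas}, consider the one-variable model of a spherical wall carried by the Hubble flow. Let $r$ be its comoving radius in units of the critical radius at $t=0$, and let $\sigma$ be the surface tension. With $\varsigma=d\ln(\sigma a^2/T)/dt$, the surface and volume terms give
\begin{equation}
\Phi=B(3r^2-2r^3),\qquad \dot\Phi=-\beta r^3+3B\varsigma\,r^2(1-r).
\end{equation}
Take the flat growth law $\dot r=\kappa(r-1)/r^{j+1}$. The case $j=0$ describes growth limited by friction. The case $j=1$ describes growth limited by the removal of latent heat, which is the mechanism of \cite{ck}. The mobility is cut off at small $r$ so that the assumptions hold, and the effect of this cutoff on $Q$ and $W$ vanishes with it.

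The parameter in (\ref{curves}) is proportional to $u(r)=(r-1)e^{r-1}$ for $j=0$, and to $u(r)=(r-1)e^{r^2/2+r-3/2}$ for $j=1$. Count bubbles at $r=r_1>1$ and take $e_-=|u(0)|$. Then
\begin{equation}
Q=6B\,u(r_1)\,|u(0)|,\qquad
W=\frac1\kappa\int_0^1(\dot\Phi+\beta)\,\frac{r^{j+1}dr}{1-r},
\end{equation}
and the integrals are elementary:
\begin{equation}
\frac{\Gamma(t)}{\Gamma_0e^{\beta t}}=
\begin{cases}
\nu!\left[6B(r_1-1)e^{r_1-2}\right]^{-\nu}
\exp\left(\dfrac{13}{12}\nu+\dfrac{3B\varsigma}{4\kappa}\right),&j=0,\\[3ex]
\nu!\left[6B(r_1-1)e^{r_1^2/2+r_1-3}\right]^{-\nu}
\exp\left(\dfrac{47}{60}\nu+\dfrac{3B\varsigma}{5\kappa}\right),&j=1.
\end{cases}
\end{equation}
In both cases $\kappa^{-1}\ln Q$ agrees with the incubation time of classical nucleation theory \cite{shneidman}.

If the temperature and the bubble parameters are held constant, then $\nu=0$ and $\varsigma=2H$. For $j=1$ and bounded $BH/\kappa$ the rate is enhanced by $e^{6BH/5\kappa}$. This has the sign found in \cite{metaxas}, but it is a change of the exponent. When the barrier decreases with time, the logarithm in $Q^{-\nu}$ dominates at large $B$ and the sign is reversed.

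\section{Comments}

The suppression has a simple origin. A successful fluctuation lingers near the critical bubble for a time of order $\kappa^{-1}\ln B$, so the bubbles that emerge at a given moment were formed when the barrier was higher. The factor $\nu!$ accounts for the spread of this delay. At large $\nu$ unusually fast passages dominate, and $\ln B$ is replaced by $\ln(\kappa/H)$.

The rate necessarily depends on the size at which bubbles are counted. If that size is increased so that growth to it takes an extra time $t'$, then $Q\to Qe^{\kappa t'}$ and $\Gamma(t)\to\Gamma(t-t')$. In a calculation of the converted volume, (\ref{rate}) should therefore be used with that size as the initial radius.

The condition $H\ll\kappa$ is not sufficient for the quasi-static approximation. The corrections are controlled by $\nu\ln B$ and $W$, and generically they become of order one at $H\sim\kappa/(B\ln B)$. They are tiny for an ordinary electroweak-scale transition. They can matter at very high scales, or when strong damping or a large critical radius makes $\kappa$ small.

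The proof has a definite scope. It concerns classical Markovian dynamics with finitely many modes, started a logarithmically long time before the observation. The constants in (\ref{result}) are not claimed to be uniform in the cutoff, the volume or the damping. The viscous fluid has been treated only through the thin-wall model. An increasing barrier is not covered, and the pole of $\nu!$ at $\nu=-1$ suggests that the initial state matters when it rises quickly. Gravitational back-reaction is neglected, so the prefactor of Coleman--De~Luccia tunneling remains a separate problem.

\begin{thebibliography}{99}
\bibitem{langer} J.~S.~Langer, Ann.\ Phys.\ {\bf 54}, 258 (1969).
\bibitem{ck} L.~P.~Csernai and J.~I.~Kapusta, Phys.\ Rev.\ D {\bf 46}, 1379 (1992).
\bibitem{gh} O.~Gould and J.~Hirvonen, Phys.\ Rev.\ D {\bf 104}, 096015 (2021).
\bibitem{ekstedt} A.~Ekstedt, JHEP {\bf 08}, 115 (2022), arXiv:2201.07331.
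\bibitem{ghss} O.~Gould, J.~Hirvonen, A.~Shkerin and S.~Sibiryakov, ``Dynamics of nucleation in thermal phase transitions,'' arXiv:2608.00169.
\bibitem{metaxas} D.~Metaxas, ``Effects of the cosmological expansion on the bubble nucleation rate for relativistic first-order phase transitions,'' arXiv preprint (April 2008).
\bibitem{cdl} S.~Coleman and F.~De~Luccia, Phys.\ Rev.\ D {\bf 21}, 3305 (1980).
\bibitem{yamada} M.~Yamada, ``Tunneling from a slowly rolling multifield background using tadpole subtraction,'' arXiv:2608.20451.
\bibitem{yuwen} Z.-Y.~Yuwen, ``Cosmological vacuum decays from Schwinger--Keldysh formalism,'' arXiv:2608.12736.
\bibitem{shneidman} V.~A.~Shneidman, Sov.\ Phys.\ Tech.\ Phys.\ {\bf 32}, 76 (1987); {\bf 33}, 1338 (1988); J.\ Chem.\ Phys.\ {\bf 103}, 9772 (1995).
\bibitem{cglm} F.~C\'erou, A.~Guyader, T.~Leli\`evre and F.~Malrieu, ``On the length of one-dimensional reactive paths,'' arXiv:1206.0949.
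\bibitem{sdrv} V.~N.~Smelyanskiy, M.~I.~Dykman, H.~Rabitz and B.~E.~Vugmeister, Phys.\ Rev.\ Lett.\ {\bf 79}, 3113 (1997).
\bibitem{sdg} V.~N.~Smelyanskiy, M.~I.~Dykman and B.~Golding, Phys.\ Rev.\ Lett.\ {\bf 82}, 3193 (1999).
\bibitem{lrh} J.~Lehmann, P.~Reimann and P.~H\"anggi, ``Activated escape over oscillating barriers: the case of many dimensions,'' arXiv:cond-mat/0212117.
\bibitem{berglund} N.~Berglund, ``An Eyring--Kramers law for slowly oscillating bistable diffusions,'' arXiv:2007.08443.
\bibitem{work} C.~Jarzynski, Phys.\ Rev.\ Lett.\ {\bf 78}, 2690 (1997); G.~E.~Crooks, Phys.\ Rev.\ E {\bf 61}, 2361 (2000); G.~Hummer and A.~Szabo, Proc.\ Natl.\ Acad.\ Sci.\ USA {\bf 98}, 3658 (2001).
\bibitem{saddle} Y.~Kifer, Israel J.\ Math.\ {\bf 40}, 74 (1981); Y.~Bakhtin, Stochastic Process.\ Appl.\ {\bf 118}, 839 (2008).
\end{thebibliography}

\end{document}
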